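\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\e{\varepsilon}
\def\cC{\mathcal C}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\begin{frontmatter}

\title{Bases of Dirichlet Eigenfunctions with Two Nodal Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be a bounded domain in $\R^d$ and let $(u_k)$ be an orthonormal basis of $L^2(\Omega)$ formed by Dirichlet eigenfunctions. A question of T.~Hoffmann-Ostenhof asks whether the number of nodal domains of $u_k$ has to be unbounded. We show that for every $d\ge4$ there is a rectangular box in $\R^d$ with a basis for which this number is bounded, and that no box of smaller dimension has one. The cube has such a basis if and only if $d\ge5$. For $d\ge10$ it has a basis in which every eigenfunction after the first has exactly two nodal domains. The construction uses the multiplicity of the eigenvalues, and it does not decide the version of the question in which one maximises the nodal count over each eigenspace.
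\end{abstract}

\end{frontmatter}

\section*{Introduction}

Courant's nodal domain theorem is one of the few general facts known about the shape of eigenfunctions. It gives an upper bound, and very little is known in the opposite direction.

Let $\Omega\subset\R^d$ be a bounded domain. By an \emph{eigenbasis} of $\Omega$ we mean an orthonormal basis $u_1,u_2,\dots$ of $L^2(\Omega)$ formed by real eigenfunctions of the Dirichlet Laplacian, with non-decreasing eigenvalues. The \emph{nodal domains} of an eigenfunction $u$ are the connected components of $\{u\neq0\}$, and we write $\nu(u)$ for their number. On an interval one has $\nu(u_k)=k$, by Sturm's theorem. In general,
\begin{equation}\label{eq:courant}
2\le\nu(u_k)\le k\qquad\text{for } k\ge2 .
\end{equation}
The upper bound is Courant's \cite{CH}, and Pleijel \cite{Pl} proved that in the plane it is attained only finitely often. The lower bound just expresses that $u_k$ is orthogonal to $u_1$.

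A.~Stern \cite{St} discovered that on the square the lower bound is attained infinitely often; a complete proof is given by B\'erard and Helffer in \cite{BH}. She also found spherical harmonics of high degree with two nodal domains, as did Lewy \cite{Le}. These examples are thin subsequences, and they leave open the question, raised by T.~Hoffmann-Ostenhof in the problem session of \cite{OW}, of whether one always has
\begin{equation}\label{eq:HO}
\limsup_{k\to\infty}\nu(u_k)=\infty .
\end{equation}
There are two ways of reading this question, which agree when the spectrum is simple. One may ask that \eqref{eq:HO} hold for every eigenbasis, as \eqref{eq:courant} does, or only for a suitably chosen one. This article is about the first reading.

Growth of the nodal count is known for certain surfaces with ergodic dynamics (see for instance \cite{JZ1}). In the other direction, the closest earlier work is that of Jung and Zelditch \cite{JZ2} on closed $3$-manifolds. They show that for generic Kaluza--Klein metrics on non-trivial circle bundles almost all eigenfunctions have two nodal domains. They also construct an orthonormal basis of eigenfunctions of the flat $3$-torus whose non-constant members all have two nodal domains. We know of no earlier example in which \eqref{eq:HO} fails for a Euclidean domain, and we shall see that the torus example has no counterpart on any $3$-dimensional box.

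Our first result says that the lower bound in \eqref{eq:courant} can be attained for all $k$ at once.

\begin{Thm}[\bf Minimal Nodal Sequence]\label{Thm:min}
For $d\ge10$ the cube $(0,\pi)^d$ has an eigenbasis with $\nu(u_k)=2$ for every $k\ge2$.
\end{Thm}

The proof is elementary. Using the equidistribution of lattice points on spheres and ellipsoids we can lower the dimension.

\begin{Thm}\label{Thm:cube}
For $d\ge5$ the cube $(0,\pi)^d$ has an eigenbasis for which $\nu(u_k)$ is bounded. For $d\ge6$ it can be chosen so that $\nu(u_k)=2$ for all but finitely many $k$.
\end{Thm}

\begin{Thm}\label{Thm:four}
The box $(0,\pi)^3\times(0,\pi/\sqrt2)\subset\R^4$ has an eigenbasis for which $\nu(u_k)$ is bounded.
\end{Thm}

Below these dimensions there is an arithmetic obstruction.

\begin{Thm}\label{Thm:obs}
Let $\Omega$ be a rectangular box of dimension at most $3$, or a cube of dimension $4$. Then every eigenbasis of $\Omega$ satisfies $\limsup_{k\to\infty}\nu(u_k)/k>0$.
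\end{Thm}

Together these give:

\begin{Cor}
There is a rectangular box in $\R^d$ with an eigenbasis violating \eqref{eq:HO} if and only if $d\ge4$. The cube has such an eigenbasis if and only if $d\ge5$.
\end{Cor}

So the question, in its first reading, has a negative answer in every dimension $d\ge4$. We do not settle it for general domains of dimension $2$ or $3$. Nor do we settle the second reading, since the usual products of sines on a box do satisfy \eqref{eq:HO}.

The mechanism can be seen in the eigenvalue $d+6$ of the cube. Divide by the first eigenfunction and put $\xi_j=\cos x_j$. Two of the products of sines become multiples of $\xi_1\xi_2$ and $\xi_3\xi_4$, and each has four nodal domains. Every other member of the pencil $\cos\theta\,\xi_1\xi_2+\sin\theta\,\xi_3\xi_4$ is a quadratic form of signature $(2,2)$, and has only two. Thus an arbitrarily small rotation improves both functions and keeps them orthogonal.

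Opening the crossings of a nodal set by a small perturbation is the method of Stern and Lewy. In the plane a crossing is a point, and opening it joins only one of the two pairs of opposite nodal domains. In higher dimensions the perturbation may change sign along the crossing, and then it joins both pairs. In Section~\ref{sec:pert} we arrange for this to happen simultaneously for all the products in an eigenspace, by one small rotation. The products that oscillate in only one direction cannot be treated in this way, and in Section~\ref{sec:layer} we rotate each of them through an angle $\pi/4$. Theorems~\ref{Thm:min} and \ref{Thm:cube} are proved in Section~\ref{sec:cube}, and Theorems~\ref{Thm:four} and \ref{Thm:obs} in Section~\ref{sec:low}.

\section{Preliminaries}

Here we fix the notation and state the known results that we use.

\subsection{The eigenfunctions of a box}

Let $a_1,\dots,a_d>0$. Rescaling the coordinates takes the box $\prod_j(0,\pi/\sqrt{a_j})$ to $Q=(0,\pi)^d$, and its Laplacian to $\sum_ja_j\partial_j^2$. We always work on $Q$. For $n\in\N^d$, where $\N=\{1,2,\dots\}$, set
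\[
e_n(x)=\prod_{j=1}^d\sin(n_jx_j),\qquad F(n)=\sum_{j=1}^da_jn_j^2 .
\]
We scale the inner product of $L^2(Q)$ so that the $e_n$ are orthonormal. The eigenvalues are the values $E$ of $F$. The eigenspace $W=W_E$ is the real span of the $e_n$ with $n$ in
\[
\Lambda=\Lambda_E=\{\,n\in\N^d\mid F(n)=E\,\}.
\]
Choosing an eigenbasis amounts to choosing an orthonormal basis of each $W_E$, so we deal with one eigenvalue at a time.

A \emph{nodal interval} of $\sin(Kt)$ is a component of $\{t\in(0,\pi)\mid\sin(Kt)\ne0\}$. The nodal domains of $e_n$ are products of nodal intervals, and we call them \emph{cells}.

\subsection{Semicontinuity of the nodal count}

By the Faber--Krahn inequality, applied as in \cite{Pl}, there is a constant $c_E>0$ such that every nodal domain of every non-zero $v\in W$ has volume at least $c_E$. This has the following standard consequence.

\begin{lemma}\label{lem:semi}
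Let $u\in W\setminus\{0\}$, and choose a point $z_s$ in each nodal domain $D_s$ of $u$. If $v\in W$ is close enough to $u$, then every nodal domain of $v$ contains one of the $z_s$. In particular $\nu(v)\le\nu(u)$.
\end{lemma}

\begin{proof}
The zero set of the analytic function $u$ has measure zero, so there is $\delta>0$ such that $\{\abs u<\delta\}$ has volume less than $c_E$. The set $D_s\cap\{\abs u\ge\delta\}$ is compact. Hence it lies, together with $z_s$, in a compact connected set $K_s\subset D_s$. There are finitely many $D_s$, and if $v$ is close to $u$ it has no zero on any $K_s$. Because of its volume, a nodal domain of $v$ meets $\{\abs u\ge\delta\}$. It therefore meets some $K_s$, and then contains it.
\end{proof}

\subsection{Sums of squares}

The only arithmetic needed for Theorem~\ref{Thm:min} is the following theorem of Dubouis (see \cite[Ch.~6]{Gr}).

\begin{theorem}\label{thm:dubouis}
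Let $r\ge6$ and $b\ge0$ be integers. Then $r+b$ is a sum of $r$ squares of positive integers unless $b\in\{1,2,4,5,7,10,13\}$.
\end{theorem}

Call a positive integer $M$ \emph{admissible} if $M$ or $M/4$ is an integer not congruent to $0$, $4$ or $7$ modulo $8$. The next theorem is due to Duke and to Golubeva and Fomenko \cite{Du,DS,GF}. The case of $M/4$ follows from the usual statement by doubling the coordinates.

\begin{theorem}\label{thm:duke}
Let $U$ be a non-empty open subset of the unit sphere of $\R^3$. The number of $x\in\Z^3$ with $\abs x^2=M$ and $x/\sqrt M\in U$ tends to infinity as $M\to\infty$ through admissible integers.
\end{theorem}

For Theorem~\ref{Thm:four} alone we also need a result of Sardari, which we state for the form that concerns us.

\begin{theorem}[{\cite[Thm.~1.6]{Sa}}]\label{thm:sardari}
Let $F=x_1^2+x_2^2+x_3^2+2x_4^2$. Fix $y\in\R^4$ with $F(y)=1$, a radius $0<r<1$, and $\eta>0$. Let $E$ and $D=\prod_pp^{s_p}$ be positive integers. For each prime $p$ let $z_p\in\Z_p^4\setminus p\Z_p^4$ satisfy $F(z_p)=E$, and put
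\[
\sigma_p=\lim_{t\to\infty}p^{-3t}\,\#\{\,x\bmod p^{t+s_p}\mid F(x)\equiv E\bmod p^{t+s_p},\ x\equiv z_p\bmod p^{s_p}\}.
\]
Then the number of $m\in\Z^4$ with $F(m)=E$, $\abs{m/\sqrt E-y}\le r$ and $m\equiv z_p\bmod p^{s_p}$ for all $p$ is
\[
\gg\Big(\prod_p\sigma_p\Big)\,D^{-3}E\,\Big(1+O\big(D^{3/2}E^{-1/4+\eta}\big)\Big),
\]
with constants independent of $E$, $D$ and the $z_p$.
\end{theorem}

\section{The perturbation of the products}\label{sec:pert}

In this section we fix an eigenvalue $E$ and a positive integer $g$. The purpose of $g$ is to absorb some congruence obstructions in dimensions $4$ and $5$. For $d\ge6$ we shall take $g=1$.

\subsection{Walls and hinges}

Let $n\in\Lambda$. The nodal set of $e_n$ is the union of the \emph{walls} $x_i=\pi s/n_i$, where $0<s<n_i$. The \emph{order} of such a wall is the denominator $q$ of $s/n_i$ in lowest terms. Thus $\sin(m_ix_i)$ vanishes on the wall if and only if $q\mid m_i$. The wall is \emph{free} if $q\nmid g$.

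\begin{definition}
An index $i$ is \emph{active} for $n$ if $n_i\nmid g$. We say that $n$ is \emph{layered} if it has exactly one active index, and we write $\Lambda^*$ for the set of $n\in\Lambda$ with at least two.
\end{definition}

Free walls occur exactly in the active directions. For each $n\in\Lambda^*$ we select one active index and denote it by $i(n)$.

\begin{definition}
A \emph{hinge} of $n\in\Lambda^*$ is a set
\[
H=\{\,x\in Q\mid x_i=\alpha,\ x_j=\beta,\ x_l\in I_l\text{ for } l\ne i,j\,\},
\]
where $i=i(n)$, $j\ne i$, the walls $x_i=\alpha$ and $x_j=\beta$ are free, and each $I_l$ is a nodal interval of $\sin(n_lt)$.
\end{definition}

A hinge lies in the closure of four cells, and diagonally opposite cells carry the same sign of $e_n$.

\begin{lemma}\label{lem:bridge}
Let $n\in\Lambda^*$ and suppose that $w\in W$ takes both signs on every hinge of $n$. If $v_\e=e_n+\e w+O(\e^2)$ in $W$, then $\nu(v_\e)\le2g^d$ for all sufficiently small $\e>0$.
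\end{lemma}

\begin{proof}
Let $C$ and $C'$ be opposite cells at a hinge $H$, and let $\sigma=\pm1$ be the sign of $e_n$ on them. Choose $z\in H$ with $\sigma w(z)>0$, and join $z$ by segments to the centres of $C$ and $C'$. On this path $\sigma e_n$ is positive except at $z$, where it vanishes. On a fixed neighbourhood of $z$ we have $\sigma(v_\e-e_n)>0$ for small $\e$. On the rest of the path $\sigma e_n$ has a positive lower bound. So for small $\e$ the two centres lie in the same nodal domain of $v_\e$.

The walls that are not free cut $Q$ into $\prod_j\gcd(n_j,g)\le g^d$ blocks. The cells of a block are labelled by the vectors $\gamma\in\prod_j\{1,\dots,r_j\}$, where $r_j=n_j/\gcd(n_j,g)$. Note that $r_j\ge2$ exactly when $j$ is active. Put $i=i(n)$. By the previous paragraph, we do not leave a nodal domain of $v_\e$ when we pass from the centre of one cell of the block to that of another by changing both $\gamma_i$ and one other entry $\gamma_j$ by $\pm1$.

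Since $r_i\ge2$, such moves allow us to lower all the $\gamma_j$ with $j\neq i$ to $1$. There is an active $j\ne i$, and by moving $\gamma_j$ from $1$ to $2$ and back we can then lower $\gamma_i$ by $2$, as long as $\gamma_i\ge3$. Hence the centres of the cells of a block lie in at most two nodal domains of $v_\e$. By Lemma~\ref{lem:semi}, every nodal domain of $v_\e$ contains the centre of some cell.
\end{proof}

\begin{definition}
We say that $m\in\Lambda$ \emph{dominates} $n\in\Lambda^*$ if $m_l>n_l$ for at least two indices $l\ne i(n)$.
\end{definition}

\begin{lemma}\label{lem:dom}
Let $m$ dominate $n$, and let $H$ be a hinge of $n$ whose walls $x_i=\alpha$ and $x_j=\beta$ have orders $q$ and $q'$. If $q\mid m_i$ or $q'\mid m_j$, then $e_m$ vanishes identically on $H$. Otherwise $e_m$ takes both signs on $H$.
\end{lemma}

\begin{proof}
On $H$ we have $e_m=\sin(m_i\alpha)\sin(m_j\beta)\prod_{l\ne i,j}\sin(m_lx_l)$, and the constant factor vanishes exactly in the first case. There is an index $l\ne i,j$ with $m_l>n_l$. The open interval $I_l$ is then longer than $\pi/m_l$, so $\sin(m_lx_l)$ changes sign in it.
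\end{proof}

\subsection{The simultaneous rotation}

To keep a basis orthonormal, whenever we push $e_n$ towards $e_m$ we must also push $e_m$ towards $-e_n$. The second perturbation could have constant sign on a hinge of $m$. We prevent this from mattering by giving the perturbations different orders of magnitude.

\begin{proposition}\label{prop:rot}
Suppose that:
\begin{enumerate}[i)]
\item $W$ has an orthonormal basis each of whose members either is an $e_n$ with $n\in\Lambda^*$, or has at most $N_0$ nodal domains;
\item there is a set $\cC\subset\Lambda^*$ such that, for each $n\in\Lambda^*$ and each hinge $H$ of $n$, some $m\in\cC$ dominates $n$, has $e_m\not\equiv0$ on $H$, and is dominated by $n$ in case $n\in\cC$.
\end{enumerate}
Then $W$ has an orthonormal basis whose members have at most $\max(N_0,2g^d)$ nodal domains.
\end{proposition}

\begin{proof}
We make a list of unordered pairs. First come all the pairs $\{n,m\}\subset\cC$ whose members dominate each other. After them come all the pairs $\{n,m\}$ in which $n\in\Lambda^*\setminus\cC$, $m\in\cC$ and $m$ dominates $n$. If $\{n,m\}$ is the $t$-th pair, let $A_t$ be the skew-symmetric map of $W$ with $A_te_n=e_m$ and $A_te_m=-e_n$ which kills the other products. For $\delta>0$ put $A=\sum_t\delta^tA_t$.

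Let $n\in\Lambda^*$ and let $H$ be a hinge of $n$. We have
\[
Ae_n=\sum_t\pm\,\delta^t\,e_{m(t)},
\]
where the sum runs over the pairs $\{n,m(t)\}$ of the list that contain $n$. By ii), some $e_{m(t)}$ is not identically zero on $H$. Let $t_0$ be the least such $t$.

We claim that $m(t_0)$ dominates $n$. If $n\notin\cC$, this is true of every $m(t)$. If $n\in\cC$, the pair provided by ii) belongs to the first part of the list, and therefore so does the $t_0$-th pair. This proves the claim, and by Lemma~\ref{lem:dom} the function $e_{m(t_0)}$ takes both signs on $H$. On $H$ we have $\delta^{-t_0}Ae_n\to\pm e_{m(t_0)}$ as $\delta\to0$. There are finitely many $n$ and $H$, so we can fix $\delta$ such that $Ae_n$ takes both signs on every hinge of every $n\in\Lambda^*$.

Now apply the orthogonal map $\exp(\e A)$, with $\e>0$ small, to the basis in i). By Lemma~\ref{lem:bridge}, the image of each $e_n$ with $n\in\Lambda^*$ has at most $2g^d$ nodal domains. By Lemma~\ref{lem:semi}, the images of the other members have at most $N_0$.
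\end{proof}

\section{The layered eigenfunctions}\label{sec:layer}

To meet condition i) of Proposition~\ref{prop:rot} we shall pair each layered $n$ with a suitable $m$, and replace $e_n,e_m$ by $(e_n\pm e_m)/\sqrt2$. The sign of these functions is governed by quotients of sines.

\begin{lemma}\label{lem:quot}
Let $M>K\ge1$ be integers, let $J$ be a nodal interval of $\sin(Kt)$, and consider $b(t)=\sin(Mt)/\sin(Kt)$ on $J$. Then:
\begin{enumerate}[i)]
\item $b$ has a zero in $J$, and all its zeros are simple;
\item every point of $J$ can be joined to a zero of $b$ by a segment in $J$ along which $b$ is monotone;
\item $\sup_J\abs b\ge M/K$;
\item if $M>2K$, then $b$ takes a value $\ge1$ and a value $\le-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The interval $J$ is longer than $\pi/M$, which gives i). If $M>2K$, then $\sin(Mt)$ takes both values $\pm1$ in $J$, which gives iv). At an end point of $J$ the limit of $\abs b$ is either $\infty$ or $M/K$, which gives iii).

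For ii), let $I$ be a component of $\{b\ne0\}$. Choose signs so that $f=\pm\sin(Mt)$ and $h=\pm\sin(Kt)$ are positive on $I$, and let $\omega=f'h-fh'$. Then $\abs b'=\omega/h^2$ and $\omega'=(K^2-M^2)fh<0$ on $I$. If both ends of $I$ lie in $J$, it follows that $\abs b$ first increases from $0$ and then decreases to $0$. If the left end of $I$ is that of $J$, then $\omega=-fh'\le0$ there. So $\abs b$ decreases on all of $I$, and the right end of $I$ is a zero of $b$ by i). The remaining case is symmetric.
\end{proof}

Let $n,m\in\Lambda$ and let $i$ be an index. Write $t=x_i$ and $y=(x_j)_{j\ne i}$, and set
\[
\varphi(y)=\prod_{j\ne i}\sin(n_jx_j),\qquad B(y)=\prod_{j\ne i}\frac{\sin(m_jx_j)}{\sin(n_jx_j)} .
\]

\begin{proposition}\label{prop:layer}
Assume that $m_i<n_i$, and that $m_j\ge n_j$ for all $j\ne i$, with strict inequality at least twice. Assume also that on every cell $C$ of $\varphi$,
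\begin{equation}\label{eq:range}
\sup_CB\ge n_i\qquad\text{and}\qquad\inf_CB\le-n_i .
\end{equation}
Then $\nu(e_n\pm e_m)\le8m_i\prod_{j\ne i}n_j$. If moreover $m_i=1$ and $n_j=1$ for all $j\ne i$, then $\nu(e_n\pm e_m)=2$.
\end{proposition}

\begin{proof}
Let $J$ be a nodal interval of $\sin(m_it)$ and $C$ a cell of $\varphi$. On $J\times C$ we have
\[
e_n\pm e_m=\sin(m_it)\,\varphi(y)\,\big(a(t)\pm B(y)\big),\qquad a(t)=\frac{\sin(n_it)}{\sin(m_it)},
\]
and the first two factors do not vanish. We bound the number of components of
\[
P=\{\,(t,y)\in J\times C\mid a(t)+B(y)>0\,\}.
\]
The argument is unaffected by changing the sign of $a$ or of $B$, so it also applies to the other choices of signs.

Let $Z=\{y\in C\mid B(y)=0\}$. By Lemma~\ref{lem:quot}~i), $Z$ is a union of slices $x_j=\text{const}$ of the box $C$, taken in at least two different directions. Hence $Z$ is connected. So for each component $I$ of $\{t\in J\mid a(t)>0\}$, the set $I\times Z$ is a connected subset of $P$.

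We show that every $(t,y)\in P$ can be joined within $P$ to one of these sets. Suppose first that $a(t)>0$. By Lemma~\ref{lem:quot}~ii) we can move one coordinate of $y$ so that $B$ goes monotonically to $0$. Along the way $a+B$ stays between $a(t)+B(y)$ and $a(t)$, so we remain in $P$, and $t$ does not change. Suppose now that $a(t)\le0$. Keeping $y$ fixed, we move $t$ so that $a$ increases to $0$, and then a little past this simple zero. We remain in $P$ and arrive at the first case.

Two consecutive components $I,I'$ of $\{a>0\}$ are separated by a compact interval $G\subset J$ of length $\pi/n_i$. Suppose that $\max_G\abs a<n_i$. By \eqref{eq:range} there is $y^*\in C$ with $B(y^*)>\max_G\abs a$. Then $(I\cup G\cup I')\times\{y^*\}\subset P$, and by the first case above $I\times Z$ and $I'\times Z$ lie in the same component of $P$. Thus the number of components of $P$ exceeds by at most one the number of intervals $G$ with $\max_G\abs a\ge n_i$.

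If $\rho$ is the distance from $t$ to the ends of $J$, then $\abs{a(t)}\le1/\abs{\sin(m_it)}\le\pi/(2\rho)$. So such an interval $G$ comes within $\pi/(2n_i)$ of an end of $J$, and there is at most one at each end. Hence $P$ has at most three components. There are $m_i\prod_{j\ne i}n_j$ sets $J\times C$, their union is dense in $Q$, and on each we count two signs. This proves the first assertion.

In the second situation $J\times C=Q$, and $\abs{a(t)}=\abs{\sin(n_it)/\sin t}<n_i$ on $(0,\pi)$. So $P$ is connected and non-empty, and the same holds for the opposite sign.
\end{proof}

\section{The cube}\label{sec:cube}

\subsection{Proof of Theorem~\ref{Thm:min}}

Here $d\ge10$, all $a_j=1$ and $g=1$. Thus $j$ is active when $n_j\ge2$, and all walls are free. Let $E>d$. Every non-zero member of $W$ changes sign, so it is enough to verify the hypotheses of Proposition~\ref{prop:rot} with $N_0=2$.

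We begin with ii), taking $\cC=\Lambda^*$ and any choice of the indices $i(n)$. Let $H$ be a hinge of $n\in\Lambda^*$, with walls in the directions $i=i(n)$ and $j$. Then $n_i,n_j\ge2$. We look for $m\in\Lambda$ and two further indices $k,l$ such that
\begin{equation}\label{eq:partner}
m_i=m_j=1,\qquad m_k>n_k,\qquad m_l>n_l .
\end{equation}
Such an $m$ belongs to $\Lambda^*$, dominates $n$, and has $e_m\not\equiv0$ on $H$. It is also dominated by $n$, because $n_i>m_i$, $n_j>m_j$, and neither $i$ nor $j$ is active for $m$.

Let $n_k,n_l$ be the two smallest coordinates of $n$ outside the positions $i,j$, and put $\mu=\max(n_k,n_l)$. If $\mu=1$, we obtain $m$ by interchanging $(n_i,n_j)$ with $(n_k,n_l)$. If $\mu\ge2$, set $m_i=m_j=1$, $m_k=n_k+1$ and $m_l=n_l+1$. The squares of the other $d-4$ coordinates of $m$ have to add up to
\[
E-2-m_k^2-m_l^2\ \ge\ (d-4)\mu^2+6-2(2\mu+1)\ \ge\ 4d-20\ \ge\ (d-4)+14 .
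\]
Since $d-4\ge6$, Theorem~\ref{thm:dubouis} provides them. This proves ii).

We turn to i). If $\Lambda$ has no layered element, the $e_n$ themselves will do. Otherwise $E=N^2+d-1$ with $N\ge2$, and the layered elements are the $d$ permutations of $(N,1,\dots,1)$. We distinguish three cases.

\medskip\noindent\textbf{Case 1:} $N=2$. Each layered $e_n$ already has two nodal domains.

\medskip\noindent\textbf{Case 2:} $N=3$. All the elements of $\Lambda$ are layered, since $8$ is not a multiple of $3$. In the coordinates $\xi_j=\cos x_j\in(-1,1)$, the members of $W$ are
\[
e_{(1,\dots,1)}\sum_jc_j\tau_j,\qquad\tau_j=4\xi_j^2-1\in[-1,3).
\]
Suppose that $\abs{c_j}<\sum_{l\ne j}\abs{c_l}$ for every $j$. The convex set $\{\tau\in[-1,3)^d\mid\sum c_j\tau_j>0\}$ then meets each face $\tau_j=-1$: take $\tau_l$ equal to the sign of $c_l$ for $l\ne j$. Its preimage in $(-1,1)^d$ consists of one copy of it in each closed orthant, and the copies in adjacent orthants intersect. So the preimage is connected. The same holds for $-c$, and the function has two nodal domains. The rows of the orthogonal matrix $(\delta_{jl}-2/d)$ satisfy our assumption on $c$, and they give the required basis.

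\medskip\noindent\textbf{Case 3:} $N\ge4$. We have $E-1-4=(d-2)+(N^2-4)$, where $N^2-4$ is $12$ or at least $21$. By Theorem~\ref{thm:dubouis} there is $m\in\Lambda$ with one coordinate equal to $1$, one equal to $2$, and at least one more greater than $1$. Arrange its coordinates in non-decreasing order. Its $d$ cyclic shifts are then distinct. Pair the layered element $n$ having $n_i=N$ with the shift, again denoted by $m$, that starts at position $i$, so that $m_i=1$.

The $j$-th factor of $B$ tends to $m_j$ as $x_j\to0$, and one of the factors is $2\cos x_j$. So $B$ comes arbitrarily close to both values $\pm\prod_jm_j$. Moreover
\[
\prod_jm_j^2\ \ge\ 1+\sum_j(m_j^2-1)=N^2 ,
\]
which gives \eqref{eq:range}. By Proposition~\ref{prop:layer}, both $(e_n\pm e_m)/\sqrt2$ have two nodal domains. The $d$ pairs are disjoint, so making this replacement in each of them yields a basis as in i). This completes the proof of Theorem~\ref{Thm:min}. \qed

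\subsection{A criterion for large eigenvalues}

In small dimensions there is no room for \eqref{eq:partner}, and we use a different set $\cC$. Let $d\ge4$ and let the $a_j$ be positive integers. For $k\ne l$ put
\[
R_{kl}=\{\,m\in\Lambda\mid a_km_k^2>E/3,\ a_lm_l^2>E/3\,\}.
\]

\begin{proposition}\label{prop:crit}
Suppose that for some $g\ge1$ and $c>0$ the following hold.
\begin{enumerate}
\item[\rm(A)] For every sufficiently large eigenvalue $E$, all indices $i\ne j$ and $k\ne l$, and all positive integers $q,q'$ not dividing $g$, there is $m\in R_{kl}$ with $q\nmid m_i$ and $q'\nmid m_j$.
\item[\rm(B)] For each $i$, the number of $m\in\Lambda_E$ with $m_i\le4$ and $m_j\ge c\sqrt E$ for all $j\ne i$ tends to infinity with $E$. If $g=1$, the same holds with $m_i=1$.
\end{enumerate}
Then there is an eigenbasis for which $\nu(u_k)$ is bounded. If $g=1$, there is one with $\nu(u_k)=2$ for all large $k$.
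\end{proposition}

\begin{proof}
In finitely many eigenspaces we may choose any basis, so let $E$ be large. For $n\in\Lambda$ let $i(n)$ be an index at which $a_jn_j^2$ is largest. It is active, so every $n$ is either layered or in $\Lambda^*$. We check the hypotheses of Proposition~\ref{prop:rot}.

For ii), let $\cC$ be the union of all the $R_{kl}$, which is contained in $\Lambda^*$. Let $H$ be a hinge of $n\in\Lambda^*$. At most two indices satisfy $a_jn_j^2>E/3$, and if there are any, $i(n)$ is one of them. Since $d\ge4$, there are two indices $k,l\ne i(n)$ with $a_kn_k^2\le E/3$ and $a_ln_l^2\le E/3$. Every $m\in R_{kl}$ dominates $n$. By (A) and Lemma~\ref{lem:dom} we can choose one with $e_m\not\equiv0$ on $H$. Suppose that $n\in R_{k'l'}$. Then $\{k',l'\}$ is disjoint from $\{k,l\}$, so $m_{k'}<n_{k'}$ and $m_{l'}<n_{l'}$, while $i(m)\in\{k,l\}$. Hence $n$ dominates $m$.

For i), note that there are at most $dg^{d-1}$ layered elements. By (B) we can assign to each layered $n$, with active index $i$, an element $m$ as in (B), and we can make these all distinct. For large $E$ they lie in $\Lambda^*$, and $m_i<n_i$, and $m_j>2g\ge2n_j$ for $j\ne i$. The product $B$ has at least three factors. Applying Lemma~\ref{lem:quot}~iv) to one of them and iii) to the others, we find on each cell of $\varphi$ that
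\[
\sup(\pm B)\ \ge\ (c\sqrt E/g)^2\ \ge\ \sqrt E\ \ge\ n_i .
\]
By Proposition~\ref{prop:layer}, the functions $(e_n\pm e_m)/\sqrt2$ have at most $32g^{d-1}$ nodal domains, and exactly two if $g=1$. So i) holds with $N_0$ independent of $E$, and with $N_0=2$ if $g=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:cube}}

We verify (A) and (B) for $a_j=1$, with $g=4$ if $d=5$ and $g=1$ if $d\ge6$.

For (A), fix a unit vector $y$ with positive coordinates and $y_k^2,y_l^2>1/3$. Fix also a set $S$ of $d-3$ indices containing $i$ and $j$. It is enough to choose integers $m_s=y_s\sqrt E+O(1)$ for $s\in S$, with an absolute implied constant, so that $q\nmid m_i$, $q'\nmid m_j$, and
\[
M=E-\sum_{s\in S}m_s^2
\]
is admissible. Indeed, Theorem~\ref{thm:duke} then gives the other three coordinates with $m/\sqrt E$ as close to $y$ as we wish, once $E$ exceeds a bound independent of $q$ and $q'$.

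Let $d=5$, so $S=\{i,j\}$. By prescribing each of $m_i,m_j$ to be $0$ or $1$ modulo $4$, we can make $M$ congruent modulo $8$ to any of $E$, $E-1$, $E-2$. One of these three residues is not $0$, $4$ or $7$. Since $q\nmid4$, two consecutive members of a class modulo $4$ cannot both be multiples of $q$, and likewise for $q'$. So the choice is possible.

Let $d\ge6$, and let $h$ be a third index in $S$. Choose the $m_s$ with $s\ne i,h$ arbitrarily, subject to $q'\nmid m_j$. Among any four consecutive integers there are two that are not multiples of $q$ and have different squares modulo $16$. For $q=2$ these are the two odd ones, provided that they are congruent to $1$ and $3$ modulo $4$ in increasing order, which we arrange by starting at a multiple of $4$. For $q\ge3$ they are two consecutive non-multiples. So we can choose $m_i$, not a multiple of $q$, such that $X=M+m_h^2$ is not divisible by $16$. If $8\nmid X$, one of $X$, $X-1$, $X-4$ is not $0$, $4$ or $7$ modulo $8$, and we choose $m_h$ modulo $4$ accordingly. If $X\equiv8\bmod16$, we take $4\mid m_h$, and then $M/4\equiv2\bmod4$. In both cases $M$ is admissible.

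For (B) we argue in the same way, with $y_i=0$ and $y_s=(d-1)^{-1/2}$ for $s\ne i$, and with any $j\ne i$. If $d=5$, take $m_i=1$ or $m_i=4$ according to the residue required. If $d\ge6$, take $m_i=1$ and choose the parity of $m_j$ so that $X$ is odd. By Theorem~\ref{thm:duke} the number of ways of completing $m$ near $y\sqrt E$ tends to infinity.

Theorem~\ref{Thm:cube} now follows from Proposition~\ref{prop:crit}. \qed

\section{The low-dimensional case}\label{sec:low}

\subsection{Proof of Theorem~\ref{Thm:four}}

Now $F=x_1^2+x_2^2+x_3^2+2x_4^2$, and we verify (A) and (B) with $g=60$. We start with the local conditions.

\begin{lemma}\label{lem:local}
For every integer $E$ and every prime $p$ there is $z_p\in\Z_p^4\setminus p\Z_p^4$ with $F(z_p)=E$, all of whose coordinates divide $60$ in $\Z_p$. For $p=2$ its first coordinate is a unit.
\end{lemma}

\begin{proof}
Let $p\ge7$. Choose $x_3,x_4\not\equiv0$ modulo $p$ with $b=E-x_3^2-2x_4^2\not\equiv0$. The conic $x_1^2+x_2^2\equiv b$ has at least $p-1\ge6$ points, and at most four of them lie on the axes. So there is a solution modulo $p$ with no zero coordinate, and it lifts by Hensel's lemma.

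For $p=3,5$ take any non-zero solution modulo $p$. Replace its zero coordinates by $p$, and apply Hensel's lemma to one of the other coordinates.

Let $p=2$. For $x_2,x_3\in\{1,2,4\}$ and $x_4\in\{1,2\}$, the sum $x_2^2+x_3^2+2x_4^2$ takes every value modulo $8$. So we can make $E-x_2^2-x_3^2-2x_4^2\equiv1\bmod8$, and then this number is the square of a unit of $\Z_2$.
\end{proof}

We apply Theorem~\ref{thm:sardari} with these $z_p$. If $p$ is odd and $p\mid D$, then $\sigma_p=1$ by Hensel's lemma. If $p$ is odd and $p\nmid D$, then $p^3\sigma_p$ is at least the number of non-zero solutions of $F\equiv E$ modulo $p$. This gives $\sigma_p\ge1-p^{-2}$ for $p\nmid E$, and $\sigma_p\ge1-p^{-1}$ for $p\mid E$. Finally $\sigma_2\ge2^{-9}$, because any $x_2,x_3,x_4$ that agree with $z_2$ modulo $2^{s_2+3}$ extend to a solution that agrees with $z_2$ modulo $2^{s_2}$. Hence $\prod_p\sigma_p\gg E^{-\eta}$ for every $\eta>0$.

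Choose $y$ and $r$ so that the solutions counted in Theorem~\ref{thm:sardari} lie in $R_{kl}$. We conclude that for $D\le E^{1/10}$ and $E$ large,
\begin{equation}\label{eq:lower}
\#\{\,m\in R_{kl}\mid m\equiv z_p\bmod p^{s_p}\text{ for all }p\,\}\ \gg\ D^{-3}E^{1-\eta}.
\end{equation}
By Lemma~\ref{lem:local}, if $q\mid D$ and $q\nmid60$, then no coordinate of these $m$ is a multiple of $q$. On the other hand, for every $q$,
\begin{equation}\label{eq:upper}
\#\{\,m\in\Lambda\mid q\text{ divides }m_i\,\}\ \ll\ q^{-1}E^{1+\eta}.
\end{equation}
Indeed, there are at most $\sqrt E/q$ choices for the positive integer $m_i$, and at most $\sqrt E$ for a second coordinate. The divisor bound leaves $O(E^\eta)$ choices for the last two.

To prove (A) we may assume by symmetry that $q\ge q'$. Take $\eta=1/1000$.
\begin{enumerate}[i)]
\item If $q\le E^{1/20}$, use \eqref{eq:lower} with $D=qq'$.
\item If $q>E^{1/20}$ and $q'\le E^{1/100}$, take $D=q'$. This gives $\gg E^{0.97-\eta}$ points with $q'\nmid m_j$. By \eqref{eq:upper}, only $O(E^{0.95+\eta})$ of them have $q\mid m_i$.
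\item If $q'>E^{1/100}$, take $D=1$. This gives $\gg E^{1-\eta}$ points, of which only $O(E^{0.99+\eta})$ have $q\mid m_i$ or $q'\mid m_j$.
\end{enumerate}

It remains to check (B). Let $i=4$. One of $E-2$ and $E-8$ is not $0$, $4$ or $7$ modulo $8$. So we can take $m_4\in\{1,2\}$ and obtain $m_1,m_2,m_3$ from Theorem~\ref{thm:duke}.

The indices $i\le3$ are alike, so let $i=1$. Choose $m_1\in\{1,2\}$ with $M=E-m_1^2$ odd. Then $2M$ is admissible, and the number of its representations by three squares with direction close to $(1,2,3)$ tends to infinity. In each of them exactly one coordinate is even. Call it $\gamma$, and call the odd ones $\alpha>\beta$. Put
\[
m_2=\frac{\alpha+\beta}2,\qquad m_3=\frac{\alpha-\beta}2,\qquad m_4=\frac\gamma2 .
\]
These integers satisfy $m_2^2+m_3^2+2m_4^2=M$. They are all at least $c\sqrt E$ for a fixed $c>0$, and they determine $\alpha,\beta,\gamma$. This proves (B), and Theorem~\ref{Thm:four} follows from Proposition~\ref{prop:crit}. \qed

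\subsection{Proof of Theorem~\ref{Thm:obs}}

It is well known that dilating an eigenfunction of the square produces eigenfunctions with many nodal domains (see \cite[\S3.4]{BNH}). In the present cases there are whole eigenspaces that consist of such dilates.

Let $d\le3$ and let the $a_j>0$ be arbitrary. Take a basis of the $\Q$-span of the $a_j$ and send each of its members to a nearby rational number. After clearing denominators, we get a $\Q$-linear map which takes each $a_j$ to a positive integer $b_j$. For the $4$-dimensional cube put $b_j=a_j=1$.

The form $G(x)=\sum_jb_jx_j^2$ has no non-trivial zero over $\Q_p$ for some prime $p$. For a positive definite ternary form this follows from Hilbert's reciprocity law (see \cite[Ch.~IV, \S3]{Se}). A form in fewer variables is a restriction of a ternary one, and for the sum of four squares one takes $p=2$. By compactness, there is an integer $s$ such that $G$ has $p$-adic valuation at most $2s$ on $\Z_p^d\setminus p\Z_p^d$.

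For $r>s$ consider the eigenvalue $E=p^{2r}\sum_ja_j$. Every $n\in\Lambda_E$ satisfies $G(n)=p^{2r}\sum_jb_j$, so all its coordinates are multiples of $p^{r-s}$. Hence every $u\in W_E$ vanishes on the hyperplanes $x_j\in\pi p^{s-r}\Z$. If $u\neq0$, then by analyticity each of the cubes that they cut out of $Q$ contains a nodal domain of $u$. Thus
\[
\nu(u)\ \ge\ p^{(r-s)d}\ \gg\ E^{d/2}.
\]
Any eigenbasis has a member $u_k$ in $W_E$, and $k\le\#\{n\mid F(n)\le E\}\ll E^{d/2}$. Letting $r\to\infty$ we obtain Theorem~\ref{Thm:obs}. \qed

\end{document}
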